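# A convergent mode sum for the stress-energy tensor of the massive, charged spin ½ field in an arbitrary spherically symmetric spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

An exact expression is derived for the renormalized stress-energy tensor of a spin ½ field in a smooth spherically symmetric spacetime, which need not be static. The field may have any mass and charge and may be in any Hadamard state. Radial electric and magnetic fields are allowed. The expression is the sum of an absolutely convergent series over partial waves and an explicit local tensor. Further subtractions make the truncation error smaller than any prescribed inverse power of the angular momentum cutoff. The current and the condensate are obtained along with the stress-energy tensor. For ground and thermal states in static spacetimes, each partial wave requires only two Riccati equations and one convergent sum over frequencies.

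## I. Introduction

Quantum effects in black holes, stars and gravitational collapse are governed at the semiclassical level by

$$
G_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle .\tag{1.1}
$$

Even with spherical symmetry, solving this equation requires a way to evaluate its right side in a time-dependent geometry. For realistic fermions, mass and charge must also be included. Existing calculations fall into four groups.

The first group uses approximations. Examples are those based on conformal transformations of static metrics [1], the large mass expansion [2], and two-dimensional models [3].

The second group obtains the full tensor by using a symmetry beyond spherical symmetry. For scalar fields in static spacetimes this was first done with WKB subtractions [4]. The extended coordinate method has since made it much more efficient and now includes charged scalar fields [5]. For spin ½, Groves, Anderson, and Carlson [6] gave a method for a massless, neutral field in the ground state or a thermal state of a static spacetime. It was applied to black holes in Ref. [7]. Time splitting has recently been used for fermion condensates [8], and adiabatic subtraction is available for fermions in Robertson-Walker spacetimes [9].

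The third group allows time dependence and concerns scalar fields. Where the geometry is locally static one can subtract a known state [10]. The angular splitting method of Levi and Ori [11] needs no such region, and it has been used for the stress-energy tensor inside black holes [12]. In that method the angular momentum sum still diverges after the counterterms are subtracted. The remaining terms are removed using an assumption about their form, which is left unproved in Ref. [11].

The fourth group treats the partial waves as two-dimensional quantum fields. Frolov, Sutton, and Zelnikov [13] showed that renormalization does not commute with this reduction. Sutton [14] calculated the discrepancy for $\langle\phi^2\rangle$ and the effective action of a massive scalar field on Euclidean spherically symmetric spaces. Related subtractions are used for radial functional determinants [15].

For spin ½ fields in inhomogeneous spherically symmetric spacetimes, the most general method that we know of remains that of Ref. [6]. In this paper we remove its restrictions to static geometries, zero mass, zero charge, and equilibrium states. We also prove that the resulting sum converges.

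The starting point is to divide the metric by the square of the area radius. The new metric is a product, and the square of the Dirac operator separates exactly on it, even for a massive, charged field. Angular momentum then acts as a constant mass in two dimensions. As a consequence, the large angular momentum expansion is a DeWitt-Schwinger expansion to all orders. We return to the physical metric by integrating the trace anomaly, a device taken from Refs. [1,16].

Our main result is Eqs. (6.1)–(6.3). They hold wherever the area radius is positive, including on and inside horizons. All subtraction terms and constants needed for convergence are given in closed form.

Section II contains the separation of the Dirac equation, and Section III the renormalization prescription. The sum over partial waves is treated in Section IV and the individual partial waves in Section V. The results are assembled in Section VI and discussed in Section VII. The Appendices contain supporting calculations and three analytic checks.

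The signature is $(-+++)$ and $\hbar=c=k_B=1$. Except in Eq. (1.1), the unit of length is the arbitrary renormalization length. Indices $a,b$ refer to the two directions orthogonal to the spheres, and $\gamma_E$ is Euler's constant.

## II. Review of Spinors in Spherically Symmetric Spacetimes

### A. General results

We take $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$ and $\bar\psi=i\psi^\dagger\gamma^0$. The derivative $\nabla_\mu$ contains the spin connection and the term $-iqA_\mu$. Define

$$
D=\gamma^\mu\nabla_\mu+m,\qquad \tilde D=-\gamma^\mu\nabla_\mu+m,\qquad P=D\tilde D .\tag{2.1}
$$

The field equation is $D\psi=0$. The physical mass is constant, but in intermediate steps $m$ may be any smooth function. The observables of interest are

$$
T_{\mu\nu}=\tfrac12\left[\bar\psi\gamma_{(\mu}\nabla_{\nu)}\psi-(\nabla_{(\mu}\bar\psi)\gamma_{\nu)}\psi\right],\qquad \bar\psi\psi,\qquad j^\mu=iq\bar\psi\gamma^\mu\psi .\tag{2.2}
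$$

We treat them together by defining, for a differentiable bispinor $X(x,x')$, the triple

$$
\mathcal BX=\left(-\tfrac12\,{\rm tr}\,\gamma_{(\mu}(\nabla-\nabla')_{\nu)}X,\;-{\rm tr}\,X,\;-iq\,{\rm tr}\,\gamma^\mu X\right)_{x'=x}.\tag{2.3}
$$

Formally the expectation values of (2.2) are $\mathcal BS$, where $S(x,x')=\langle\psi(x)\bar\psi(x')\rangle$.

In $d$ dimensions the field equation is preserved by

$$
g_{\mu\nu}=e^{2\varphi}\hat g_{\mu\nu},\qquad m=e^{-\varphi}\hat m,\qquad \psi=e^{-(d-1)\varphi/2}\hat\psi .\tag{2.4}
$$

The derivatives of $\varphi$ cancel in (2.3). Its entries are multiplied by $e^{(2-d)\varphi}$, $e^{(1-d)\varphi}$, and $e^{-d\varphi}$, respectively.

### B. Spherical symmetry

Consider a smooth, globally hyperbolic, spherically symmetric spacetime. Where the area radius $r$ is positive, the metric can be written as

$$
ds^2=r^2\left(h_{ab}\,dx^adx^b+d\Omega^2\right).\tag{2.5}
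$$

Both $r$ and $h_{ab}$ are arbitrary functions of the $x^a$. The gauge field consists of a potential $A_a(x^b)$ and a monopole with $q\int_{S^2}F=2\pi N$, where $N$ is an integer. We apply (2.4) with

$$
\varphi=\ln r,\qquad \hat m=\mu\equiv mr ,\tag{2.6}
$$

so that $\hat g$ is the product of $h$ and the unit sphere.

On the product, the Dirac matrices may be chosen so that

$$
D=D_0\otimes1+\sigma_3\otimes D_S,\qquad D_0=\gamma^a\nabla_a+\mu .\tag{2.7}
$$

Here $\gamma^0=-i\sigma_1$ and $\gamma^1=-\sigma_2$ in an orthonormal frame of $h$, and $D_S$ is the Dirac operator on the sphere. The eigenvalues of $D_S$ are $i\kappa$ with $\kappa=\pm k_n$. The values $k_n$ and the total multiplicities $d_n$ are [17]

$$
k_n^2=n(n+|N|),\qquad d_0=|N|,\qquad d_n=2(2n+|N|)\quad(n\ge1).\tag{2.8}
$$

The two signs of $\kappa$ occur equally often. For $N=0$ the level $n=0$ is absent and $k_n=j+\frac12$.

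Each partial wave is a two-dimensional field with Dirac operator $D_0+i\kappa\sigma_3$. Since $D_0\sigma_3=\sigma_3\tilde D_0$, the cross terms in $P$ cancel:

$$
P=P_0\otimes1-1\otimes D_S^2,\qquad P_0=D_0\tilde D_0 .\tag{2.9}
$$

Thus $P=P_0+k_n^2$ on level $n$.

## III. Point Splitting

We use DeWitt-Schwinger point splitting [18] in a form that applies for both $d=4$ and $d=2$. For $d=2$ we allow an additional term $i\kappa\sigma_3$ in $D$ and $-i\kappa\sigma_3$ in $\tilde D$, with $\kappa$ not necessarily constant. All two-dimensional expressions are averaged over $\kappa\to-\kappa$. This removes every trace containing the chirality matrix $\sigma_3$.

Let $\sigma$ be half the squared geodesic distance. Let $a_j(x,x')$ be the DeWitt coefficients of $P$, including the Van Vleck factor. For nearby spacelike separated points set

$$
K_L(s)=\frac{e^{-\sigma/2s}}{(4\pi s)^{d/2}}\sum_{j=0}^La_js^j,\qquad H=\tilde D\int_0^1ds\,K_L(s).\tag{3.1}
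$$

Up to a smooth function, $H$ is the truncated Hadamard parametrix.

We need three standard properties of Hadamard states [19,20]. First, $S$ is smooth at pairs of distinct points not joined by a null geodesic. Second, for any $p$, the difference $S-H$ extends to a $C^p$ function near $x'=x$ if $L$ is large enough. Third, the transformation (2.4) preserves the Hadamard property, which is equivalent to a conformally invariant condition on the wave front set.

The renormalized expectation values are

$$
\langle\mathcal B\rangle=\mathcal B(S-H)+{\rm f.p.}\int_0^1ds\,\mathcal B\tilde DK_L(s).\tag{3.2}
$$

The last integrand is a local Laurent polynomial in $s$. To take the finite part, one cuts the integral off at $s=\delta$, discards negative powers of $\delta$, and replaces $\ln\delta$ by $-\gamma_E$.

The common upper limit of the integrals in (3.1) and (3.2) has no effect on the result. Nor does adding to $K_L$ a kernel whose derivatives through second order remain bounded as $s\to0$, because its contributions to the two terms cancel. In particular, (3.2) is independent of $L$ for large $L$.

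The local properties of this prescription are most easily found in Riemannian signature, as in Refs. [21]. Take a closed manifold with $m>0$. Then $\tilde D=D^\dagger$, the operator $P$ is positive, and $S=\tilde D\int_0^\infty ds\,e^{-sP}$. For a triple $\mathbf e=(e_{\mu\nu},e,e^\mu)$ write

$$
\mathbf e\cdot\delta=\tfrac12e_{\mu\nu}\,\delta g^{\mu\nu}+e\,\delta m-e^\mu\,\delta A_\mu .\tag{3.3}
$$

When $D$ acts on half-densities, its variation satisfies ${\rm Tr}(\delta D\,X)=-\int\sqrt g\,(\mathcal BX)\cdot\delta$ for smooth $X$ [22]. Conjugation by the chirality matrix exchanges $D$ and $\tilde D$, with $\kappa\to-\kappa$ if $d=2$. The two terms in $\delta P$ therefore contribute equally, and

$$
\delta\,{\rm Tr}\,e^{-sP}=2s\int\sqrt g\,\left(\mathcal B\tilde De^{-sP}\right)\cdot\delta .\tag{3.4}
$$

The difference $e^{-sP}-K_L$ and any fixed number of its derivatives vanish to arbitrarily high order in $s$ when $L$ is large [23]. Hence (3.2) is the variational derivative of

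$$
W=\frac12\,{\rm f.p.}\int_0^\infty\frac{ds}{s}\,{\rm Tr}\,e^{-sP}.\tag{3.5}
$$

We shall use the Riemannian setting only for relations that do not involve the state. These are the conservation laws, the trace identity, the conformal transformation law, and the small $s$ expansion of (3.4). In the first two, the field equations eliminate $S$ in favor of $H$. In the third, $S$ cancels and leaves the difference of two parametrices.

Each such relation is an identity between expressions computed from the Taylor series of $\sigma$ and the $a_j$, by the same algebraic steps in either signature. For a given conformal factor, these expressions are rational in the metric components and polynomial in $m$ and finitely many derivatives of the background fields at one point. All such data with $g$ positive and $m>0$ occur on a torus, and they form an open set. An identity valid on closed Riemannian manifolds therefore holds for all data, including Lorentzian data.

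Since $W$ is invariant under diffeomorphisms and gauge transformations, it follows that $\nabla_\mu\langle j^\mu\rangle=0$ and, for constant $m$, that $\nabla^\mu\langle T_{\mu\nu}\rangle=F_{\nu\mu}\langle j^\mu\rangle$. Other conserved local prescriptions differ from (3.2) by the usual finite renormalizations of the coupling constants [20].

## IV. The Sum over Partial Waves

We may assume that the state is spherically symmetric. The two-point function of any other Hadamard state differs from its average over rotations by a smooth function, whose contribution needs no renormalization.

In this section we work on the product spacetime, and $\mathcal B$ is restricted to the indices $a,b$. Let

$$
\boldsymbol\tau=(\tau_{ab},\tau,\tau^a)=4\pi\langle\mathcal B\rangle_{\hat g}.\tag{4.1}
$$

Let $\Pi_n$ be the projector onto level $n$, and let ${\rm Tr}_S$ be the trace over spinor fields on the sphere. The average two-point function of the partial waves in level $n$ is $S_n=d_n^{-1}{\rm Tr}_S(\Pi_n\hat S)$. We denote by

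$$
\mathbf t_n=(t_{ab},u,i^a)
$$

the result of applying the two-dimensional prescription (3.2) to $S_n$. The problem is to express $\boldsymbol\tau$ in terms of the $\mathbf t_n$.

Choose a small convex diamond $U$ in the two-dimensional spacetime such that $U\times S^2$ is causally convex. Let $K_L^{(2)}$ be the kernel (3.1) for $P_0$, and let $\sigma_h$ be the corresponding function $\sigma$. For spacelike separated $x,x'\in U$ and arbitrary angles, define

$$
Q=\hat S-\tilde D\int_0^1ds\;K^{(2)}_L(s)\otimes e^{sD_S^2}.\tag{4.2}
$$

The last factor is the exact heat kernel of the sphere.

We first show that, for any $p$ and large enough $L$, the derivatives of $Q$ through order $p$ are continuous up to $\sigma_h=0$, for all pairs of angles. For $\sigma_h\ge0$, any $p$ derivatives of $e^{-\sigma_h/2s}$ are $O(s^{-p})$. There are two cases.

* Suppose the angular separation is bounded away from zero. Then $e^{sD_S^2}$ and its derivatives vanish faster than any power of $s$, so the integral is smooth. The points are not causally related, so $\hat S$ is smooth as well.
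* Suppose the angular separation is small. Then $e^{sD_S^2}$ equals its DeWitt series up to an arbitrarily high power of $s$ [23]. By (2.9) and the uniqueness of the DeWitt series, the product of the two series is the series for $P$. The kernel in (4.2) thus differs from the four-dimensional $K_L$ by a kernel whose derivatives through order $p+1$ are bounded. The assertion now follows from the Hadamard property.

The second case also shows that the kernel in (4.2) may replace $K_L$ in (3.2).

Now project onto level $n$. Because ${\rm Tr}_S(\Pi_nD_S)=0$,

$$
Q_n\equiv d_n^{-1}{\rm Tr}_S(\Pi_nQ)=S_n-\tilde D_0\int_0^1ds\,e^{-sk_n^2}K_L^{(2)}(s).\tag{4.3}
$$

For $n\geq1$ and any positive integer $l$ we have $\Pi_nQ=k_n^{-2l}\,\Pi_n(-D_S^2)^lQ$. The regularity of $Q$ therefore gives $\mathcal BQ_n=O(k_n^{-2l})$ when $L$ is large enough.

The kernel $e^{-sk_n^2}K^{(2)}_L$ agrees through order $L$ with the DeWitt series of $P_0+k_n^2$. With $\mathbf c(s)=\mathcal B\tilde D_0K_L^{(2)}(s)$, the prescription (3.2) in two and four dimensions gives

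$$
\mathbf t_n=\mathcal BQ_n+{\rm f.p.}\int_0^1ds\,e^{-sk_n^2}\,\mathbf c(s),\tag{4.4}
$$

$$
\boldsymbol\tau=\sum_{n\ge0}d_n\,\mathcal BQ_n+{\rm f.p.}\int_0^1ds\,\big[|N|+\Theta(s)\big]\,\mathbf c(s),\tag{4.5}
$$

where $\Theta(s)=\sum_{n\ge1}d_ne^{-sk_n^2}$. As $s\to0$, $\Theta(s)=O(s^{-1})$.

The expansion of $\mathbf c(s)$ follows from (3.4). For a two-dimensional Lagrangian $\mathcal L$, define the triple $\mathbf E[\mathcal L]$ by $\delta\int\sqrt{|h|}\,\mathcal L=\int\sqrt{|h|}\;\mathbf E[\mathcal L]\cdot\delta$, where $h$, $\mu$, and $A$ are varied. Then for any integer $J\ge2$ and large enough $L$,

$$
\mathbf c(s)=\sum_{j=0}^J\mathbf c_j\,s^{j-2}+\mathbf c_>(s),\qquad \mathbf c_j=\frac1{8\pi}\mathbf E[b_j],\qquad \mathbf c_>(s)=O(s^{J-1}).\tag{4.6}
$$

Here $b_j={\rm tr}\,a_j(x,x)$ for the operator $P_0$. Define

$$
I_j(k)={\rm f.p.}\int_0^\infty ds\,s^{j-2}e^{-sk^2},\qquad Z_j={\rm f.p.}\int_0^\infty ds\,s^{j-2}\,\Theta(s).\tag{4.7}
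$$

For $n\ge1$, Eq. (4.4) becomes

$$
\mathbf t_n-\sum_{j=0}^J\mathbf c_jI_j(k_n)=\mathcal BQ_n+\int_0^1ds\,e^{-sk_n^2}\mathbf c_>(s)-\sum_{j=0}^J\mathbf c_j\int_1^\infty ds\,s^{j-2}e^{-sk_n^2}.\tag{4.8}
$$

Every term on the right is $O(k_n^{-2J})$, locally uniformly in $x$.

Multiply (4.8) by $d_n$ and sum over $n\ge1$. The sum may be taken inside the integrals, because $\Theta\,\mathbf c_>=O(s^{J-2})$ at small $s$ and $\Theta$ decays exponentially at large $s$. Adding $|N|\mathbf t_0$ from (4.4) and comparing with (4.5), we obtain

$$
|N|\,\mathbf t_0+\sum_{n\ge1}d_n\Big[\mathbf t_n-\sum_{j=0}^J\mathbf c_jI_j(k_n)\Big]=\boldsymbol\tau-\sum_{j=0}^JZ_j\,\mathbf c_j .\tag{4.9}
$$

The terms of the series are $O(n^{1-2J})$, so it converges absolutely.

## V. Expressions for the Individual Partial Waves

### A. Time-dependent backgrounds

Choose local coordinates in which

$$
h_{ab}=e^{2\rho}\eta_{ab},\qquad \eta_{ab}\,dx^adx^b=-dt^2+dx^2 .
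$$

A partial wave of the physical field is $r^{-3/2}e^{-\rho/2}\chi(t,x)$ times a normalized eigenspinor of $D_S$. It satisfies

$$
i\partial_t\chi=\mathcal H\chi,\qquad \mathcal H=-i\sigma_3(\partial_x-iqA_x)-qA_t+\mathcal M,\tag{5.1}
$$

$$
\mathcal M=\begin{pmatrix}0&\Phi^*\\ \Phi&0\end{pmatrix},\qquad \Phi=e^\rho(\mu+i\kappa).\tag{5.2}
$$

With $y=x+\epsilon/2$ and $y'=x-\epsilon/2$, define the equal-time function

$$
C(\epsilon)=\tfrac12\exp\Big(-iq\int_{y'}^yA_x\,dx\Big)\,\big\langle[\chi(t,y),\chi^\dagger(t,y')]\big\rangle .\tag{5.3}
$$

For a state specified by orthonormal modes $\chi_\alpha$ with occupation numbers $f_\alpha$, the expectation value is $\sum_\alpha(1-2f_\alpha)\chi_\alpha(y)\chi_\alpha^\dagger(y')$. The corresponding function for the vacuum with constant $\Phi$ is

$$
C_0(\epsilon)=\frac1{2\pi}(\mathcal M-i\sigma_3\partial_\epsilon)K_0(|\Phi\epsilon|),\tag{5.4}
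$$

where $K_0$ is a modified Bessel function. We evaluate (5.4) with $\Phi=\Phi(t,x)$, taking the limit if $\Phi=0$, and put $\Delta=C-C_0$.

First apply (3.2) with the flat metric $\eta$, splitting the points in the $x$ direction. Time derivatives can be eliminated with (5.1). Up to terms that vanish with $\epsilon$, the point-split $tt$, $xx$, and $tx$ components of the stress-energy tensor are

$$
i\,{\rm tr}\,\sigma_3C'-{\rm tr}\,\mathcal MC,\qquad i\,{\rm tr}\,\sigma_3C',\qquad -i\,{\rm tr}\,C',
$$

with $C'=\partial_\epsilon C$.

The counterterms supplied by (3.2) are multiples of $\epsilon^{-2}$, $\epsilon^{-1}$, $\ln|\epsilon|$, and $1$. Their coefficients are gauge-invariant polynomials in $\Phi$, $\Phi^*$, $F_{tx}$, and their derivatives. These polynomials have dimension at most two for the stress-energy tensor, and at most one for the condensate and current.

The only terms that could vanish for a constant background are therefore terms in the stress-energy tensor that are linear in $\partial\Phi$, $\partial\Phi^*$, or $F_{tx}$. The first two are excluded by the symmetry $\chi\to\sigma_3\chi$, $\Phi\to-\Phi$. The last is excluded by charge conjugation, which the prescription respects because $\tilde De^{-sD\tilde D}=e^{-s\tilde DD}\tilde D$ holds for the DeWitt series. Thus $C$ and $C_0$ have the same counterterms.

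The renormalized values for $C_0$ follow from the effective Lagrangian $I_0(|\Phi|)/4\pi$, where $I_0(k)=k^2(\ln k^2-1)$. The change from $\eta$ to $h$ is given by Eq. (A6). Combining these gives

$$
\begin{aligned}
t_{tt}&=i\,{\rm tr}\,\sigma_3\Delta'-{\rm tr}\,\mathcal M\Delta+e^{2\rho}\mathcal V+\Lambda_{tt},\\
t_{xx}&=i\,{\rm tr}\,\sigma_3\Delta'-e^{2\rho}\mathcal V+\Lambda_{xx},\\
t_{tx}&=-i\,{\rm tr}\,\Delta'+\Lambda_{tx},\\
u&=-e^{-\rho}\,{\rm tr}\,\sigma_1\Delta+\frac{\mu}{2\pi}\ln(k_n^2+\mu^2),\\
(i^t,i^x)&=-qe^{-2\rho}\,({\rm tr}\,\Delta,\;{\rm tr}\,\sigma_3\Delta).
\end{aligned}\tag{5.5}
$$

The traces are evaluated at $\epsilon\to0$ and averaged over $\kappa=\pm k_n$. The local terms are

$$
\mathcal V=\frac{k_n^2+\mu^2}{4\pi}\big[\ln(k_n^2+\mu^2)-1\big],\tag{5.6}
$$

$$
\Lambda_{ab}=\frac1{12\pi}\Big[\partial_a\partial_b\rho-\partial_a\rho\,\partial_b\rho+\eta_{ab}\,\eta^{cd}\big(\tfrac12\partial_c\rho\,\partial_d\rho-\partial_c\partial_d\rho\big)\Big].\tag{5.7}
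$$

The nonsmooth terms in each trace in (5.5) have the form $\epsilon^l\ln|\epsilon|$ with $l\ge1$. After multiplication by a smooth window in $\epsilon$, each limit is therefore the absolutely convergent integral of a Fourier transform.

### B. Static backgrounds

Suppose the background is static and globally hyperbolic, with $A_x=0$. Put $V=-qA_t$, absorbing any chemical potential into $A_t$. At temperature $T$ the function $C$ is the kernel of $\frac12\tanh(\mathcal H/2T)$. These states and the ground state are Hadamard, because the negative frequency parts of their two-point functions are exponentially small or absent [24].

For $\omega>0$ let $z=\omega+iV$. Consider the solutions of $\mathcal H\chi=i\omega\chi$. For the one obeying the boundary condition at large $x$, put $\alpha=i\chi_2/\chi_1$. For the one obeying it at small $x$, put $\beta=i\chi_1/\chi_2$. Then

$$
\partial_x\alpha=2z\alpha+\Phi^*\alpha^2-\Phi,\qquad \partial_x\beta=-2z\beta-\Phi\beta^2+\Phi^* .\tag{5.8}
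$$

Define $\xi=(1-\alpha\beta)/(1+\alpha\beta)$ and

$$
\mathcal S[f]=2T\,{\rm Re}\sum_{l=0}^\infty f\big((2l+1)\pi T\big)\quad(T>0),\qquad \mathcal S[f]=\frac1\pi\int_0^\infty d\omega\,{\rm Re}\,f(\omega)\quad(T=0).\tag{5.9}
$$

For $T>0$ let $\nu=\pi Te^{-\gamma_E}$. For $T=0$ let $\nu$ be any positive number, and omit the explicit $1/\omega$ terms below when $\omega<\nu/2$. The results do not depend on this choice.

With $\lambda=\ln\nu-\rho$, we show in Appendix C that (5.5) becomes

$$
\begin{aligned}
t_{tt}&=\mathcal S\Big[z(\xi-1)+\frac{|\Phi|^2}{2\omega}\Big]+\frac{\pi T^2}6+\frac{V^2+(\lambda-1)|\Phi|^2}{2\pi}+\Lambda_{tt},\\
t_{xx}&=\mathcal S\Big[z(\xi-1)+\frac{\Phi^*\alpha+\Phi\beta}{1+\alpha\beta}-\frac{|\Phi|^2}{2\omega}\Big]+\frac{\pi T^2}6+\frac{V^2-\lambda|\Phi|^2}{2\pi}+\Lambda_{xx},\\
u&=\mathcal S\Big[\frac\mu\omega-e^{-\rho}\frac{\alpha+\beta}{1+\alpha\beta}\Big]+\frac{\lambda\mu}{\pi},\\
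i^t&=-qe^{-2\rho}\Big(\mathcal S[i(\xi-1)]+\frac V\pi\Big),\qquad t_{tx}=i^x=0 .
\end{aligned}\tag{5.10}
$$

An average over $\kappa=\pm k_n$ is again understood. Every summand is $O(\omega^{-2})$.

## VI. Renormalized Expression for the Stress-Energy Tensor

It remains to return from the product metric to the physical one. The change in $W$ is computed in Appendix A, and its variation supplies the necessary local terms.

By (4.9), for any integer $J\ge2$,

$$
\boxed{\;\boldsymbol\tau=|N|\,\mathbf t_0+\sum_{n=1}^\infty d_n\Big[\mathbf t_n-\sum_{j=0}^J\mathbf c_jI_j(k_n)\Big]+\sum_{j=0}^JZ_j\,\mathbf c_j\;}\tag{6.1}
$$

where $\mathbf t_n$ is given by (5.5) or (5.10). Truncating the series at $n_{\max}$ causes an error $O(n_{\max}^{2-2J})$, uniformly on compact sets on which $r>0$. The physical expectation values are

$$
\boxed{\;\begin{aligned}
\langle T_{ab}\rangle&=\frac{\tau_{ab}+w_{ab}}{4\pi r^2}+\frac1{16\pi^2}\Big(\frac{{}^{(1)}\!H_{ab}}{180}-\frac{m^2G_{ab}}9\Big),\\
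\langle\bar\psi\psi\rangle&=\frac{\tau+w}{4\pi r^3}-\frac{mR}{144\pi^2},\qquad \langle j^a\rangle=\frac{\tau^a+w^a}{4\pi r^4},
\end{aligned}\;}\tag{6.2}
$$

$$
\boxed{\;\langle T_\theta{}^\theta\rangle=\langle T_\phi{}^\phi\rangle=-\tfrac12\Big(g^{ab}\langle T_{ab}\rangle+m\langle\bar\psi\psi\rangle+\mathcal A\Big).\;}\tag{6.3}
$$

The remaining components vanish by symmetry. We now list the quantities that appear in these equations.

The tensors $R$, $G_{\mu\nu}$, and

$$
{}^{(1)}\!H_{\mu\nu}=2RR_{\mu\nu}-\tfrac12g_{\mu\nu}R^2-2\nabla_\mu\nabla_\nu R+2g_{\mu\nu}\Box R
$$

belong to the physical metric, as does the anomaly

$$
16\pi^2\mathcal A=-\frac{\mathcal C^2}{20}+\frac{11}{360}\mathcal G-\frac{\Box R}{30}+\frac23q^2F_{\mu\nu}F^{\mu\nu}+\frac{m^2R}3+2m^4 .\tag{6.4}
$$

Here $\mathcal C^2$ is the square of the Weyl tensor and $\mathcal G$ is the Gauss-Bonnet scalar.

In the rest of this section, derivatives and contractions refer to $h_{ab}$, whose scalar curvature is $\mathcal R$. We write $F^2=F_{ab}F^{ab}$ and $\mathcal D_{ab}=h_{ab}\Box-\nabla_a\nabla_b$. The functions (4.7) are

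$$
I_0=k^2(\ln k^2-1),\qquad I_1=-\ln k^2,\qquad I_j=\frac{(j-2)!}{k^{2j-2}}\quad(j\ge2).\tag{6.5}
$$

Varying the coefficients (A2) gives

$$
\begin{aligned}
\mathbf c_0&=\Big(-\frac{h_{ab}}{4\pi},\,0,\,0\Big),\qquad \mathbf c_1=\Big(\frac{\mu^2h_{ab}}{4\pi},\,-\frac\mu{2\pi},\,0\Big),\\
\mathbf c_2&=\frac1{8\pi}\Big(\mathcal D_{ab}\Big[\frac{\mu^2}3-\frac{\mathcal R}{30}\Big]+2\nabla_a\mu\nabla_b\mu-h_{ab}\Big[\frac{\mathcal R^2}{120}+\mu^4+(\nabla\mu)^2-\frac{q^2F^2}3\Big],\\
&\qquad\qquad 4\mu^3+\frac{\mathcal R\mu}3-2\Box\mu,\quad \frac43q^2\nabla_bF^{ba}\Big).
\end{aligned}\tag{6.6}
$$

These suffice for $J=2$. For larger $J$ one inserts the higher DeWitt coefficients of $P_0$ into (4.6).

For $N=0$ the constants are, in terms of the Riemann zeta function,

$$
Z_0=-8\zeta'(-3)-\frac1{30},\quad Z_1=8\zeta'(-1),\quad Z_2=4\gamma_E,\quad Z_j=4(j-2)!\,\zeta(2j-3)\ \ (j\ge3).\tag{6.7}
$$

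Their values for arbitrary $N$ are derived in Appendix B.

Finally, with $\varphi=\ln r$, $X=(\nabla\varphi)^2$, and $Y=\mathcal R+2$, let

$$
\begin{aligned}
L_0&=\varphi\Big(-\frac{Y^2}{60}+\frac{11\mathcal R}{90}+\frac{N^2}3+\frac{Y\mu^2}3+2\mu^4\Big)-\frac{Y^2}{360}+\frac{Y\mu^2}{18},\\
L_1&=\frac{\partial L_0}{\partial\mathcal R}=\varphi\Big(\frac{11}{90}-\frac Y{30}+\frac{\mu^2}3\Big)-\frac Y{180}+\frac{\mu^2}{18}.
\end{aligned}\tag{6.8}
$$

Then

$$
\begin{aligned}
4\pi w_{ab}&=2\mathcal D_{ab}L_1+4\nabla_{(a}(\varphi\mu)\nabla_{b)}\mu+h_{ab}\Big[\mathcal RL_1-L_0+\frac23q^2\varphi F^2-2\nabla(\varphi\mu)\cdot\nabla\mu\Big]\\
&\quad+\frac{11}{45}\Big[(1-X-\Box\varphi)\nabla_a\varphi\nabla_b\varphi+\nabla_{(a}X\,\nabla_{b)}\varphi\Big]+\frac{11}{180}h_{ab}\Big[X^2-2X-2\nabla X\cdot\nabla\varphi\Big],\\
4\pi w&=8\varphi\mu^3+\Big(\frac{2\varphi}3+\frac19\Big)Y\mu-2\varphi\Box\mu-2\Box(\varphi\mu),\\
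4\pi w^a&=\frac83q^2\nabla_b(\varphi F^{ba}).
\end{aligned}\tag{6.9}
$$

To restore the renormalization length $\ell$, set $\varphi=\ln(r/\ell)$.

## VII. Discussion

The four-dimensional problem has been reduced to a sequence of two-dimensional ones. One solves (5.1), or (5.8) in the static case, and evaluates $\mathbf t_n$. One then sums (6.1) and adds the local terms in (6.2). Only first derivatives of the modes are needed, and the angular pressure requires no further sum.

The setting of Ref. [6] is the case $m=q=0$ of Section V B. Even there, the present method replaces the fourth order WKB expansion and the Plana formula by the subtractions (6.6), and it comes with a proved rate of convergence. In the time-dependent case, Eq. (4.8) determines the entire large angular momentum expansion from the local background. No divergent terms are left to be fitted numerically, and no assumption like that of Ref. [11] is needed.

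The estimates require a smooth background. Their constants depend on the background and the state, and they are not claimed to be uniform near $r=0$ or a Cauchy horizon. We have not carried out numerical computations. Equation (5.10) can be applied directly to massive, charged fermions outside a Reissner-Nordström black hole. The use of (5.5) in gravitational collapse also requires a numerical evolution of the modes.

## Appendix A: Conformal Transformations

The operator (2.1) is $P=-(\nabla^2+\mathcal E)$, with

$$
\mathcal E=-\frac R4-\frac{iq}2\gamma^\mu\gamma^\nu F_{\mu\nu}-m^2-\gamma^\mu\partial_\mu m .
$$

With $\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$, the coincidence limits of the DeWitt coefficients are [25] $a_0=1$, $a_1=\mathcal E+R/6$, and

$$
a_2=\frac12a_1^2+\frac16\Box\Big(\mathcal E+\frac R5\Big)+\frac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}+\frac{R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-R_{\mu\nu}R^{\mu\nu}}{180}.\tag{A1}
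$$

For $P_0$ their traces are, up to total derivatives,

$$
b_0=2,\qquad b_1=-\frac{\mathcal R}6-2\mu^2,\qquad b_2=-\frac{\mathcal R^2}{120}+\frac{\mathcal R\mu^2}6+\mu^4+(\nabla\mu)^2+\frac{q^2F^2}3 .\tag{A2}
$$

On half-densities, an infinitesimal transformation (2.4) gives $\delta D=-\frac12(\delta\varphi\,D+D\,\delta\varphi)$. Hence

$$
\delta W=-{\rm f.p.}\int_0^\infty ds\,\partial_s{\rm Tr}\big(\delta\varphi\,e^{-sP}\big)=\int\sqrt g\,\delta\varphi\,\mathcal A,\qquad \mathcal A=\frac{{\rm tr}\,a_{d/2}}{(4\pi)^{d/2}}.\tag{A3}
$$

Comparison with (3.3) gives $\langle T_\mu{}^\mu\rangle+m\langle\bar\psi\psi\rangle=-\mathcal A$ in four dimensions. This is Eq. (6.3).

For $d=4$ and variable mass, (A1) gives

$$
16\pi^2\mathcal A=\mathcal J+\frac{11}{360}\mathcal G-\frac{\Box R}{30}+\frac{\Box m^2}3,
$$

$$
\mathcal J=-\frac{\mathcal C^2}{20}+\frac23q^2F_{\mu\nu}F^{\mu\nu}+2m^4-2m\Big(\Box-\frac R6\Big)m .
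$$

The density $\sqrt g\,\mathcal J$ is conformally invariant. The two total derivatives are the conformal variation of $\int\sqrt g\,(R^2/360-m^2R/18)$. Using the standard integral of the Gauss-Bonnet term [16], we find

$$
\begin{aligned}
16\pi^2\big(W[g]-W[\hat g]\big)&=\int\sqrt g\,\Big(\frac{R^2}{360}-\frac{m^2R}{18}\Big)+\int\sqrt{\hat g}\;L_W,\\
L_W&=\varphi\hat{\mathcal J}-\frac{\hat R^2}{360}+\frac{\hat m^2\hat R}{18}+\frac{11}{360}\Big[\varphi\hat{\mathcal G}-4\hat G^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi-4X\hat\Box\varphi-2X^2\Big].
\end{aligned}\tag{A4}
$$

On the product spacetime,

$$
\hat R=Y,\qquad \hat{\mathcal C}^2=\frac{Y^2}3,\qquad \hat{\mathcal G}=4\mathcal R,\qquad \hat G_{ab}=-h_{ab},\qquad q^2\hat F_{\mu\nu}\hat F^{\mu\nu}=q^2F^2+\frac{N^2}2 .
$$

After one integration by parts,

$$
L_W=L_0+\frac23q^2\varphi F^2+2\nabla(\varphi\mu)\cdot\nabla\mu+\frac{11}{180}\big(2X-2X\Box\varphi-X^2\big).\tag{A5}
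$$

Equations (6.9) are the components of $\mathbf E[L_W]/4\pi$ at fixed $\varphi$. The metric variations needed here and in (6.6) are listed below, with $v$ and $v_1$ fixed scalars.

| $\mathcal L$ | $E_{ab}[\mathcal L]$ |
|---|---|
| $L(\mathcal R,v)$ | $2\mathcal D_{ab}\,\partial_{\mathcal R}L+h_{ab}(\mathcal R\,\partial_{\mathcal R}L-L)$ |
| $vF^2$ | $h_{ab}\,vF^2$ |
| $\nabla v\cdot\nabla v_1$ | $2\nabla_{(a}v\nabla_{b)}v_1-h_{ab}\nabla v\cdot\nabla v_1$ |
| $X^2$ | $4X\nabla_a\varphi\nabla_b\varphi-h_{ab}X^2$ |
| $X\Box\varphi$ | $2\Box\varphi\,\nabla_a\varphi\nabla_b\varphi-2\nabla_{(a}X\nabla_{b)}\varphi+h_{ab}\nabla X\cdot\nabla\varphi$ |

The first integral in (A4) gives the remaining terms in (6.2).

For $d=2$ the anomaly is $4\pi\mathcal A=-\mathcal R/6-2(\mu^2+\kappa^2)$. Integrating it from a metric $\eta$ to $h=e^{2\rho}\eta$ gives

$$
W[h]-W[\eta]=-\frac1{4\pi}\int\sqrt\eta\,\Big\{\frac16\big[(\partial\rho)^2+\rho R_\eta\big]+2\rho|\Phi|^2\Big\}.\tag{A6}
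$$

At flat $\eta$, the variation adds $\Lambda_{ab}+\eta_{ab}\,\rho|\Phi|^2/2\pi$ to $t_{ab}$ and $-\rho\mu/\pi$ to $u$. The terms proportional to $\rho$ convert $\ln|\Phi|^2$ into $\ln(k_n^2+\mu^2)$ in (5.5).

## Appendix B: The Constants $Z_j$

Put $a=|N|$ and $\zeta_N(v)=\sum_{n\ge1}d_nk_n^{-2v}$. The Mellin transform of $\Theta$ is $\Gamma(v)\zeta_N(v)$. With our finite part convention, $Z_j$ is the constant term at $\delta=0$ of

$$
e^{\gamma_E\delta}\,\Gamma(j-1+\delta)\,\zeta_N(j-1+\delta).
$$

Thus

$$
Z_0=-\zeta_N(-1)-\zeta_N'(-1),\qquad Z_1=\zeta_N'(0),\qquad Z_2=\lim_{\delta\to0}\Big[\zeta_N(1+\delta)-\frac2\delta\Big],\tag{B1}
$$

and $Z_j=(j-2)!\,\zeta_N(j-1)$ for $j\ge3$.

To find $Z_2$, note that the series for $\zeta_N(v)-4\zeta(2v-1)$ converges at $v=1$ to $2\sum_n[(n+a)^{-1}-n^{-1}]$.

For $Z_0$ and $Z_1$ we use

$$
\tfrac12\big[n^{-2\delta}+(n+a)^{-2\delta}\big]=k_n^{-2\delta}\cosh(\delta\,l_n),\qquad l_n=\ln(1+a/n).
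$$

Let $y=n+a/2$. The term $\delta^2l_n^2/2$ in the hyperbolic cosine contributes at order $\delta$ only through the pole $\sum y^{-1-2\delta}\sim1/2\delta$. Since

$$
d_nl_n^2=\frac{4a^2}y+O(y^{-3}),\qquad d_nk_n^2l_n^2=4a^2y-\frac{a^4}{3y}+O(y^{-3}),
$$

we obtain, up to terms of order $\delta^2$,

$$
\begin{aligned}
\zeta_N(\delta)&=4\zeta(2\delta-1)-\sum_{n=1}^a(2n-a)n^{-2\delta}-a^2\delta,\\
\zeta_N(\delta-1)&=4\zeta(2\delta-3)+2a^2\zeta(2\delta-1)-\sum_{n=1}^an(n-a)(2n-a)n^{-2\delta}+\frac{a^4\delta}{12}.
\end{aligned}
$$

Therefore

$$
\begin{aligned}
Z_0&=-8\zeta'(-3)-4a^2\zeta'(-1)-\frac1{30}+\frac{a^2}6-\frac{a^4}{12}-2\sum_{n=1}^an(n-a)(2n-a)\ln n,\\
Z_1&=8\zeta'(-1)-a^2+2\sum_{n=1}^a(2n-a)\ln n,\\
Z_2&=4\gamma_E-2\sum_{n=1}^a\frac1n .
\end{aligned}\tag{B2}
$$

## Appendix C: Computation of the Frequency Sums

Let $G=(\mathcal H-i\omega)^{-1}$. The partial fraction expansion of the hyperbolic tangent gives $C=T\sum_{\omega>0}(G+G^\dagger)$, with $\omega=(2l+1)\pi T$.

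The operator $\mathcal H$ commutes with $\sigma_1$ followed by complex conjugation. It follows that ${\rm tr}\,C$ is even in $\epsilon$ and ${\rm tr}\,\sigma_3C$ is odd, so $t_{tx}=i^x=0$. For the other components we average over $\pm\epsilon$, which replaces $C$ by $G$ under the operation $\mathcal S$.

The kernel of $G$ jumps by $i\sigma_3$ at $y=y'$. For $y>y'$ it is

$$
G(y,y')=\frac{\exp\big[-\int_x^y(z+\Phi^*\alpha)-\int_{y'}^x(z+\Phi\beta)\big]}{1+\alpha(x)\beta(x)}\begin{pmatrix}1\\-i\alpha(y)\end{pmatrix}\begin{pmatrix}i&\beta(y')\end{pmatrix},\tag{C1}
$$

and for $y<y'$ it is

$$
G(y,y')=\frac{\exp\big[-\int_y^x(z+\Phi\beta)-\int_x^{y'}(z+\Phi^*\alpha)\big]}{1+\alpha(x)\beta(x)}\begin{pmatrix}-i\beta(y)\\1\end{pmatrix}\begin{pmatrix}\alpha(y')&i\end{pmatrix}.\tag{C2}
$$

By the differential equations for $G$, the point-split energy density is $\mathcal S[-iz\,{\rm tr}\,G]+o(1)$.

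We need the leading large $\omega$ behavior of $\alpha$ and $\beta$. It is a special case of known results [26] and can be derived as follows. Any solution of $\mathcal H\chi=i\omega\chi$ obeys

$$
\partial_x\big(|\chi_1|^2-|\chi_2|^2\big)=-2\omega\,\chi^\dagger\chi .
$$

The boundary conditions then imply $|\alpha|<1$ and $|\beta|<1$. For fixed $x_1>x$, Eq. (5.8) gives

$$
\alpha(x)=e^{-2\int_x^{x_1}z}\,\alpha(x_1)+\int_x^{x_1}dy\;e^{-2\int_x^yz}\,\big(\Phi-\Phi^*\alpha^2\big).
$$

Using this twice yields $\alpha=\Phi/2z+O(\omega^{-2})$, locally uniformly. In the same way $\beta=\Phi^*/2z+O(\omega^{-2})$.

Substitution into (C1) and (C2) gives

$$
-i\,{\rm tr}\,G=e^{-z|\epsilon|}\Big[1-\frac{|\Phi|^2}{2z^2}-\frac{|\epsilon||\Phi|^2}{2z}\Big]+O\Big(e^{-\omega|\epsilon|}\big(|\epsilon|+\omega^{-1}\big)^3\Big).\tag{C3}
$$

The off-diagonal part of $G$ is $e^{-\omega|\epsilon|}\big[\mathcal M/2\omega+O(|\epsilon|/\omega+\omega^{-2})\big]$.

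Both remainders are $O(\omega^{-2})$ uniformly in $\epsilon$, the first even after multiplication by $z$. The same bound holds for $e^{-z|\epsilon|}/z-e^{-\omega|\epsilon|}/\omega$. By dominated convergence we may set $\epsilon=0$ in all of these terms before summing. At $T=0$ the region of small $\omega$ is harmless, because a spectral value $E$ contributes $E/(E^2+\omega^2)$, whose absolute integral is at most $\pi/2$.

The explicit terms are summed using $2T\sum_{\omega>0}e^{-\omega|\epsilon|}=T/\sinh(\pi T|\epsilon|)$. Up to terms that vanish with $\epsilon$,

$$
\begin{aligned}
\mathcal S\big[ze^{-z|\epsilon|}\big]&=\frac1{\pi\epsilon^2}+\frac{\pi T^2}6+\frac{V^2}{2\pi},&\qquad \mathcal S\big[|\epsilon|e^{-z|\epsilon|}\big]&=\frac1\pi,\\
\mathcal S\big[\omega^{-1}e^{-\omega|\epsilon|}\big]&=-\frac1\pi\ln\frac{\nu|\epsilon|e^{\gamma_E}}2,& \mathcal S\big[ie^{-z|\epsilon|}\big]&=\frac V\pi .
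\end{aligned}\tag{C4}
$$

With $l_\epsilon=\ln(|\Phi\epsilon|e^{\gamma_E}/2)$, the corresponding terms for $C_0$ are

$$
i\,{\rm tr}\,\sigma_3C_0'=\frac1{\pi\epsilon^2}-\frac{|\Phi|^2}{2\pi}\Big(l_\epsilon+\frac12\Big),\qquad {\rm tr}\,\mathcal MC_0=-\frac{|\Phi|^2l_\epsilon}\pi,\qquad {\rm tr}\,\sigma_1C_0=-\frac{e^\rho\mu\,l_\epsilon}\pi .\tag{C5}
$$

Inserting (C3)–(C5) into (5.5) gives (5.10).

## Appendix D: Comparison with Known Results

The derivation does not depend on the following checks. In all of them $q=0$ and $N=0$.

*Minkowski space.* Here $r=x$, $e^\rho=1/x$, and $\mathcal R=-2$. Averaged over the sign of $\kappa$,

$$
\xi=\omega x\big(I_{n-1/2}K_{n-1/2}+I_{n+1/2}K_{n+1/2}\big),
$$

where $I$ and $K$ are modified Bessel functions of argument $x\sqrt{\omega^2+m^2}$. The integral in (5.10) follows by analytic continuation of

$$
\int_0^\infty dy\,y^{v-1}I_bK_b=\frac{\Gamma(\frac v2)\,\Gamma(b+\frac v2)\,\Gamma(\frac{1-v}2)}{4\sqrt\pi\,\Gamma(1+b-\frac v2)} .
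$$

With $\Psi_n=\Gamma'(n)/\Gamma(n)+1/2n$, the result through order $m^2$ is

$$
t_{tt}=\frac1{2\pi x^2}\Big[n^2\Big(\Psi_n-\frac12\Big)+\frac1{12}\Big]+\frac{m^2}{2\pi}\Psi_n .
$$

Its large $n$ behavior agrees with (6.5) and (6.6). Summation by parts and the Euler-Maclaurin formula give

$$
\begin{aligned}
\sum_{n\ge1}n^3\Big(\Psi_n-\ln n+\frac1{12n^2}-\frac1{120n^4}\Big)&=\zeta'(-3)-\frac{\gamma_E}{120}-\frac1{288},\\
\sum_{n\ge1}n\Big(\Psi_n-\ln n+\frac1{12n^2}\Big)&=\zeta'(-1)+\frac{\gamma_E}{12}+\frac18 .
\end{aligned}
$$

The transcendental numbers cancel against those in (6.7), leaving

$$
\tau_{tt}=-\frac{11}{720\pi x^2}+\frac{m^2}{4\pi}.
$$

To the same order, Eq. (6.9) gives $w_{ab}=(-11/720\pi+\mu^2/4\pi)\,h_{ab}$. The vacuum energy density therefore vanishes through order $m^2$, as required.

*De Sitter space.* Take $m=0$ with the same $h_{ab}$ and the same state, but with the time-dependent radius $r=-r_0x/t$. The mode sum is unchanged, so $\tau_{ab}=11h_{ab}/720\pi$. Now $X=1-r^2/r_0^2$ and $\nabla_a\nabla_b\varphi=\nabla_a\varphi\nabla_b\varphi-h_{ab}$. Equations (6.9) and (6.2) give

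$$
w_{ab}=-\frac{11}{720\pi}\big[1+3(1-X)^2\big]h_{ab},\qquad \langle T_{ab}\rangle=-\frac{11}{960\pi^2r_0^4}\,g_{ab}.
$$

This is the known value for a massless Dirac field [27].

*A spacetime with nonzero Weyl tensor.* Take $m=0$, $r=1$, and flat $h_{ab}$. In the ground state every bracket in (6.1) vanishes, and $w_{ab}$ cancels the term containing ${}^{(1)}\!H_{ab}$. Hence

$$
\langle T_t{}^t\rangle=-\frac{Z_0}{16\pi^2}=\frac1{\pi^2}\Big[\frac{\zeta'(-3)}2+\frac1{480}\Big].\tag{D1}
$$

This geometry is the limit $f=1$, $h\to\infty$ of the metrics of Ref. [6], in the notation of that paper. Let $\lambda_0$ be the infrared cutoff used there, and set its renormalization parameter to one. Its mode integral can be evaluated by a Mellin transform. The numerical and analytic parts are, respectively,

$$
\frac1{\pi^2}\Big[\frac{\zeta'(-3)}2-\frac1{480}+\frac{\ln2\lambda_0}{240}\Big],\qquad \frac{1-\ln2\lambda_0}{240\pi^2}.
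$$

Their sum is (D1).
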